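# The sign sequences of nested surreal numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagayoko and van der Hoeven proved that, under a nestedness hypothesis, the surreal values of an infinite tower $\varphi_0\pm e^{\varphi_1\pm e^{\cdots}}$ form a surreal substructure. We determine this substructure. It is always closed under unions of chains, and its parametrization has an explicit sign-sequence formula. After finitely many levels of the tower are removed, the formula takes one of two universal forms, both governed by $\varepsilon$-numbers. Without the nestedness hypothesis, the class of values has exactly six possible shapes. We also refute a conjecture of Bagayoko and van der Hoeven and answer their question on structures of fixed points.

## 1. Introduction

### 1.1 Setting

We work in NBG with global choice and view surreal numbers as sign sequences. We write $x\sqsubseteq y$ if $x$ is a prefix of $y$, $x^\frown y$ for concatenation, and $\ell(x)$ for length. The *cone* of $x$ is $C(x)=\{y:x\sqsubseteq y\}$.

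A *surreal substructure* is the image of an embedding of $(\mathbf{No},\le,\sqsubseteq)$ into itself. The embedding is unique and is called its *parametrization*. The substructure is *closed* if it contains the union of every non-empty set-sized $\sqsubseteq$-chain of its elements.

We write $\omega^a$ for Conway's $\omega$-map, and call its values *monomials*. The class of purely infinite numbers, including $0$, is $\mathbf J$. The relation $x\prec y$ means that $n|x|<|y|$ for all $n\in\mathbb N$. We write $\delta\prec\operatorname{supp}\varphi$ if $\delta\prec m$ for every monomial $m$ in the normal form of $\varphi$.

Following [1, §8], a *signed sequence* is a sequence $\Sigma=(\varphi_i,\sigma_i)_{i\in\mathbb N}$ in $\mathbf{No}\times\{\pm1\}$ such that:

- $\varphi_i\in\mathbf J$ for $i\ge1$;
- for $i\ge2$ we have $\varphi_i\ge0$, and $\sigma_i=1$ if $\varphi_i=0$;
- $\varphi_i>0$ for infinitely many $i$.

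Put $\Phi_i(y)=\varphi_i+\sigma_ie^y$. For a number $x$, set $x_0=x$ and $x_{i+1}=\log(\sigma_i(x_i-\varphi_i))$ whenever this is defined. Let

$$\mathbf S=\{x:\ x_i\text{ is defined and }x_i-\varphi_i\prec\operatorname{supp}\varphi_i\text{ for all }i\},$$

$$\mathbf{Ne}=\{x\in\mathbf S:\ \sigma_i(x_i-\varphi_i)\text{ is a monomial for all }i\}.$$

The elements of $\mathbf{Ne}$ are the *nested numbers*, or values of the tower. Let $\mathbf S_k$ and $\mathbf{Ne}_k$ be the corresponding classes for the tail $(\varphi_i,\sigma_i)_{i\ge k}$. For their elements we start the indexing at $x_k=x$.

The sequence $\Sigma$ is *admissible* if $\mathbf S\neq\emptyset$. It is *nested* if moreover $e^y\prec\operatorname{supp}\varphi_i$ for all $i$ and all $y\in\mathbf S_{i+1}$.

### 1.2 Previous results

The culminating theorem of Bagayoko and van der Hoeven [1, Theorem 8.8] states:

> If $\Sigma$ is nested, then $\mathbf{Ne}$ is a surreal substructure.

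They later obtained the same conclusion for nested towers involving hyperexponentials [2, Theorem 1.2]. Towers built from the $\omega$-map had been studied by Conway and Lemire; see [1, Example 5.17].

Sign-sequence formulas are known for monomials and generalized $\varepsilon$-numbers (Gonshor [5]) and for $\kappa$-numbers (Kuhlmann and Matusinski [6]). Bagayoko [3] found the formula for log-atomic numbers and proved that they form a closed substructure. To my knowledge, neither closedness nor such a formula was known for nested numbers.

### 1.3 New results

A *stretch* is a map $H:\mathbf{No}\to\mathbf{No}$ that replaces each sign $z[\beta]$ of $z$ by a non-empty run of the same sign, whose length depends only on $z{\restriction}(\beta+1)$. A stretch is an embedding, fixes $0$, and commutes with unions of chains. Its image is therefore a closed surreal substructure.

**Theorem A.** *Let $\Sigma$ be nested, and let $s$ be the simplest element of $\mathbf S$.*

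1. *$\mathbf S=C(s)$.*
2. *$\mathbf{Ne}$ is the image of $z\mapsto s^\frown H(z)$ for a stretch $H$. In particular, $\mathbf{Ne}$ is a closed surreal substructure.*

The next theorem identifies the stretch. A *generalized $\varepsilon$-number* is a solution of $\omega^x=x$; the sign sequences of these are given in [5, Theorems 9.5 and 9.6].

For an ordinal $\varepsilon$-number $\kappa$, let $(\pi_\beta)_{\beta\in\mathbf{On}}$ list $0$ and the $\varepsilon$-numbers $\ge\kappa$ in increasing order. Let $\mathbf Z_\kappa$ be the class of sign sequences that have some length $\pi_\alpha$ and are constant on each interval $[\pi_\beta,\pi_{\beta+1})$ with $\beta<\alpha$.

**Theorem B.** *Let $\Sigma$ be nested, and let $s_k$ be the simplest element of $\mathbf S_k$. There is an ordinal $\varepsilon$-number $\kappa$ such that the following holds for all large $k$.*

1. *If $\sigma_j=1$ for all but finitely many $j$, then*
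$$\mathbf{Ne}_k=\{s_k{}^\frown z:\ \kappa^\frown z\text{ is a generalized }\varepsilon\text{-number}\}.$$
2. *Otherwise, $\mathbf{Ne}_k=\{s_k{}^\frown z:\ z\in\mathbf Z_\kappa\}$.*

The proof specifies $\kappa$, and formula (6) below recovers $\mathbf{Ne}$ by $k$ explicit substitutions. For the motivating example of [1], no levels need to be removed.

**Corollary C.** *The simplest value $s$ of*
$$\sqrt\omega+e^{\sqrt{\log\omega}+e^{\sqrt{\log\log\omega}+\cdots}}$$
*has length $\varepsilon_0$. The values are exactly the sign sequences obtained from generalized $\varepsilon$-numbers by replacing their first $\varepsilon_0$ signs with $s$.*

We can also remove the nestedness hypothesis. That $\mathbf{Ne}$ may then be empty was remarked in [1, §8.4].

**Theorem D.** *For any signed sequence, $\mathbf{Ne}$ is empty, a single point, or a surreal substructure with possibly a least element, a greatest element, or both adjoined. All six possibilities occur for admissible sequences.*

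In particular, an infinite tower can have a unique value.

Section 8 contains two complements. We disprove Conjecture 8.12 of [1] and prove a corrected version. We also show that the log-atomic numbers and the $\kappa$-numbers are structures of fixed points, which was left open in [1, Appendix A].

Our proofs do not use [1, Theorem 8.8]. We make no claim about hyperexponential towers.

## 2. Preliminaries

Let $\tau(x)$ be the order type of the set of plus signs in $x$. This is also the order type of the set of *left options* of $x$, that is, its prefixes smaller than $x$. Arithmetic on lengths and sign counts is ordinal arithmetic.

We write $[\sigma]^\alpha$ for a run of $\alpha$ signs $\sigma$, and $x\wedge y$ for the longest common prefix. For $y\ne0$, the dominant monomial is $\mathfrak d(y)=\omega^{\operatorname{ind}y}$. The *exponents* of $y$ are the $c$ with $\omega^c\in\operatorname{supp}y$. Iterates of $\exp$ and $\log$ are written $\exp_k$ and $\log_k$.

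For an ordinal $t$, let $W_t$ be the stretch that repeats $z[\beta]$ exactly $\omega^{t+\tau(z\restriction\beta)+1}$ times.

We use the following known facts.

**(F0)** Cones are convex. Every non-empty convex class has a *root*, an element that is a prefix of all its elements. The number $x\wedge y$ lies weakly between $x$ and $y$. A monotone bijection $C(s)\to C(t)$ that preserves and reflects $\sqsubseteq$ is $s^\frown z\mapsto t^\frown z$ if it is increasing, and $s^\frown z\mapsto t^\frown(-z)$ if it is decreasing. See [1, Lemma 4.16 and Proposition 4.9].

**(F1)** We have $\omega^a=1^\frown W_0(a)$, and $\mathfrak d(y)\sqsubseteq y$ for $y>0$ [5, Chapter 5]. Consequently the $\omega$-map preserves and reflects $\sqsubseteq$, and
$$\tau(\omega^a)=\omega^{\tau(a)},\qquad \omega^{a^\frown z}=(\omega^a)^\frown W_{\tau(a)}(z).$$

**(F2)** For real $r\ne0$, the sign sequence of $r\omega^c$ is that of $\operatorname{sgn}(r)\omega^c$, followed by the signs of $r$ after the first, each repeated $\omega^{\tau(c)}$ times [5, Theorem 5.12].

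**(F3)** If $\delta,\delta'\prec\operatorname{supp}\psi$, then $\delta\sqsubseteq\delta'$ if and only if $\psi+\delta\sqsubseteq\psi+\delta'$. See [4, Proposition 4.22] or [1, Proposition 4.28].

**(F4)** There is an increasing bijection $g:\mathbf{No}^{>0}\to\mathbf{No}$ with
$$g(a)=\{\operatorname{ind}a,\ g(a^L)\mid g(a^R)\},$$
where $a^L$ ranges over the positive left options of $a$ and $a^R$ over its right options. For $x=\sum r_a\omega^a\in\mathbf J$,
$$e^x=\omega^{G(x)},\qquad\text{where } G(x)=\sum r_a\omega^{g(a)}.$$
See [5, Chapter 10].

Thus $G:\mathbf J\to\mathbf{No}$ is an isomorphism of ordered vector spaces that acts termwise on normal forms. For positive $x\in\mathbf J$ we have $G(e^x)=\omega^{g(Gx)}$. Hence, for positive $x,x'\in\mathbf J$,
$$\operatorname{ind}(Gx')<g(Gx)\iff x'\prec e^x.\tag{1}$$

**Lemma 1.** *We have $\omega^b\sqsubseteq y$ if and only if $y>0$ and $b\sqsubseteq\operatorname{ind}y$.*

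*Proof.* The condition is sufficient by (F1). Suppose $\omega^b\sqsubseteq y$, so $y>0$, and put $c=\operatorname{ind}y$. Both $\omega^b$ and $\omega^c$ are prefixes of $y$, so it suffices to exclude $c\sqsubset b$. In that case, (F1) and (F2) show that either all $n\omega^c$ are left options of $y$, or all $2^{-n}\omega^c$ are right options of $y$. Both contradict $y\asymp\omega^c$. ∎

The next lemma controls when extending a sign sequence can alter the earlier terms of its normal form.

**Lemma 2.** *Let $\omega^b\prec\operatorname{supp}\psi$ and $\sigma=\pm1$. Suppose that $b$ is a prefix of no exponent of $\psi$. Then $y-\psi\prec\operatorname{supp}\psi$ for every $y\in C(\psi+\sigma\omega^b)$.*

*Proof.* The case $\psi=0$ is vacuous.

Suppose first that $\psi$ has a last term $r\omega^c$. In this case we use only that $b\not\sqsubseteq c$. By negation, assume $\sigma=1$.

Let $y$ be a counterexample, so $y-\psi\succcurlyeq\omega^c$. By (F3), $\psi$ is a left option of $\psi+\omega^b$, so $y>\psi$. By convexity, $C(\psi+\omega^b)$ contains $\psi+q\omega^c$ for all small real $q>0$. Removing the earlier terms of $\psi$ by (F3) gives
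$$r\omega^c\ \sqsubset\ x:=r\omega^c+\omega^b\ \sqsubset\ (r+q)\omega^c .$$
By (F2), $r\sqsubset r+q$, so $r$ has finite length. We may thus take $r+q=r^\frown[+]^1{}^\frown[-]^n$ with $n$ large.

Then $(r+q)\omega^c$ consists of $r\omega^c$, followed by $\omega^{\tau(c)}$ pluses, followed only by minuses. Since $x$ is one of its left options,
$$x=(r\omega^c)^\frown[+]^\alpha\quad\text{with }\alpha<\omega^{\tau(c)}.\tag{2}$$
By (F3), each left option $\delta$ of $\omega^b$ gives a left option $r\omega^c+\delta$ of $x$ extending $r\omega^c$. Hence $\omega^{\tau(b)}\le\alpha$, and so $\tau(b)<\tau(c)$.

It follows that $w=b\wedge c$ differs from $c$. It differs from $b$ by hypothesis, so $b<w<c$. By (F3), $r\omega^c+\omega^w$ is then a right option of $x$ extending $r\omega^c$. This contradicts (2).

Now suppose that $\psi$ has no last term. Let $c_0$ be any exponent of $\psi$, and let $c_0>c_1>\cdots$ be the consecutive exponents starting there. By well-foundedness, $c_{n+1}\not\sqsubseteq c_n$ for some $n$. Let $\psi'$ be the truncation of $\psi$ ending with exponent $c_n$, and let $\sigma'$ be the sign of the next coefficient. By (F1) and (F3),
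$$\psi'+\sigma'\omega^{c_{n+1}}\sqsubseteq\psi+\sigma\omega^b\sqsubseteq y.$$
The first case gives $y-\psi'\prec\omega^{c_n}$. Therefore $y-\psi\prec\omega^{c_0}$. ∎

**Lemma 3.** *Let $a,a'>0$.*

(a) *If $a\sqsubseteq a'$ and $\operatorname{ind}a<g(a')$, then $g(a)\sqsubseteq g(a')$.*

(b) *If $g(a)\sqsubseteq g(a')$ and $\operatorname{ind}a'<g(a)$, then $a\sqsubseteq a'$.*

*Proof.* (a) The number $g(a')$ lies in the cut defining $g(a)$ in (F4).

(b) Put $w=a\wedge a'>0$. Then $\operatorname{ind}w\le\max(\operatorname{ind}a,\operatorname{ind}a')<g(a)$, so $g(w)\sqsubseteq g(a)$ by (a). If $w\ne a$, then $g(w)\sqsubset g(a)\sqsubseteq g(a')$. So $g(a)$ and $g(a')$ lie strictly on the same side of $g(w)$. This is impossible, since $w$ lies between $a$ and $a'$. ∎

Part (a) is a form of the argument in [1, Proposition 4.36].

## 3. A rank on infinite monomials

The exponential does not preserve simplicity. We therefore use the part of the simplicity relation that survives exponentiation. For infinite monomials $u,v$, define
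$$u\sqsubseteq^*v\iff \exp_k(u)\sqsubseteq\exp_k(v)\ \text{ for all }k\ge1.$$
This is a well-founded partial order in which each element has a set of predecessors. Let
$$\rho(v)=\sup\{\rho(u)+1:u\sqsubset^*v\}$$
be its rank function.

The rank and Lemma 4 are modelled on the nested truncation rank of Berarducci and Mantova [4]. The difference is that $\rho$ also detects simplicity relations that do not arise from truncation.

For infinite monomials $u,v$ we have
$$u\sqsubseteq v\ \text{ and }\ \log u\prec v\quad\Longrightarrow\quad u\sqsubseteq^*v.\tag{3}$$
Indeed, (1), (F1) and Lemma 3(a) give $e^u\sqsubseteq e^v$. Also $u\prec e^v$, so the argument can be iterated. In particular, for positive $\gamma,\gamma'\in\mathbf J$,
$$G\gamma\sqsubseteq G\gamma'\ \text{ and }\ \gamma\asymp\gamma'\quad\Longrightarrow\quad e^\gamma\sqsubseteq^*e^{\gamma'}.\tag{4}$$

**Lemma 4.** *Let $u$ be an infinite monomial and $v\in\operatorname{supp}\log u$. Then $\rho(v)\le\rho(u)$. The inequality is strict if $v$ is not the smallest monomial of $\log u$.*

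*Proof.* We use induction on $\rho(u)$. Write $\log u=\theta+rv+\delta$, where $\theta$ and $\delta$ collect the terms before and after $v$. Put $\sigma=\operatorname{sgn}r$ and $u_1=e^{\theta+\sigma v}$.

By (F1), (F3) and (4), we have $u_1\sqsubseteq^*u$, strictly if $\delta\ne0$. So it suffices to show that $\rho(w)<\rho(u_1)$ for every $w\sqsubset^*v$. We find $u'\sqsubset^*u_1$ and $v'\in\operatorname{supp}\log u'$ with $w\sqsubseteq^*v'$.

- If $\theta=0$, then $u_1=e^v$. Take $u'=e^w$ and $v'=w$.
- If $\theta\ne0$ and $w\prec\operatorname{supp}\theta$, take $u'=e^{\theta+\sigma w}$ and $v'=w$. From $e^w\sqsubset e^v$ we get $Gw\sqsubset Gv$. Then (F3) and (4) give $u'\sqsubset^*u_1$.
- Otherwise some $v'\in\operatorname{supp}\theta$ satisfies $v<v'\le w$. Convexity of the cones $C(\exp_k w)$ gives $w\sqsubseteq^*v'$. Take $u'=e^\theta$. Again (F3) and (4) give $u'\sqsubset^*u_1$.

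In every case the induction hypothesis yields $\rho(w)\le\rho(v')\le\rho(u')<\rho(u_1)$. ∎

## 4. Coordinates for a tower

In this section $\Sigma$ is admissible. Put
$$U_i=\{y:\ \sigma_i(y-\varphi_i)>0,\ \ y-\varphi_i\prec\operatorname{supp}\varphi_i\}.$$
For $y\in U_i$, let $T_i(y)=\log\mathfrak d(y-\varphi_i)\in\mathbf J$. Each $U_i$ is convex and each $\Phi_i$ is monotone, so each $\mathbf S_i$ is convex.

**Lemma 5.**

(a) *For $i\ge1$, the class $\mathbf S_i$ is invariant under adding finite numbers. For all $i$, we have $y\in\mathbf S_i$ if and only if $y\in U_i$ and $T_i(y)\in\mathbf S_{i+1}$.*

(b) *If the sequence $y^{(i)}=y$, $y^{(j+1)}=T_j(y^{(j)})$ is defined for all $j\ge i$, then $y\in\mathbf S_i$.*

(c) *Let $i\ge2$, and let $l\ge i$ be least with $\varphi_l\neq0$. Every $x\in\mathbf S_i$ is positive infinite and satisfies $x<\exp_{l-i}(2\varphi_l)\prec e^x$.*

*Proof.* Part (c) follows from $x=\exp_{l-i}(x_l)$ and $x_l-\varphi_l\prec\varphi_l$.

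For the other parts, suppose that $y\in U_j$, that $y-\varphi_j$ is infinite, and that $y'-y$ is finite. Then $y'\in U_j$, and the three numbers
$$\log|y'-\varphi_j|,\qquad \log|y-\varphi_j|,\qquad T_j(y)$$
differ by finite amounts.

If $x\in\mathbf S_i$ with $i\ge1$, then all $x_j-\varphi_j$ are infinite by (c). Induction on $j$ therefore proves the invariance in (a). The equivalence in (a) follows, since $T_i(y)-\log|y-\varphi_i|$ is always finite.

In (b), each $y^{(j)}-\varphi_j$ with $j>i$ is a non-zero element of $\mathbf J$, hence infinite. Induction shows that $y_j-y^{(j)}$ is finite and $y_j\in U_j$ for all $j>i$. ∎

Set $A_0=\mathbf S$, $\psi_0=\varphi_0$ and $g_0=\mathrm{id}$. For $i\ge1$, set
$$A_i=G(\mathbf S_i\cap\mathbf J),\qquad\psi_i=G(\varphi_i),\qquad g_i=g.$$
For all $i$, put
$$B_i=g_i(A_{i+1}),\qquad F_i(y)=\psi_i+\sigma_i\omega^{g_i(y)}\quad(y\in A_{i+1}).$$
The classes $A_i$ and $B_i$ are non-empty and convex. Let $a_i$ and $b_i$ be their roots.

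The map $F_i$ is $\Phi_i$ written in these coordinates. Thus $x\in\mathbf{Ne}$ if and only if there are $y_i\in A_i$ with $y_0=x$ and $y_i=F_i(y_{i+1})$ for all $i$. In that case $y_i=G(x_i)$ for $i\ge1$.

**Lemma 6.** *The bijection $g_i:A_{i+1}\to B_i$ preserves and reflects $\sqsubseteq$. In particular, $b_i=g_i(a_{i+1})$.*

*Proof.* We may assume $i\ge1$. By Lemma 5(c), $x'\prec e^x$ for all $x,x'\in\mathbf S_{i+1}$. Apply (1) and Lemma 3. ∎

## 5. Proof of Theorem A(1)

Assume now that $\Sigma$ is nested. Nestedness and Lemma 5(a) give
$$A_i=\{\psi_i+\sigma_i\delta:\ \delta>0,\ \operatorname{ind}\delta\in B_i\},\qquad \omega^b\prec\operatorname{supp}\psi_i\ \text{ for }b\in B_i.\tag{5}$$
By Lemma 1 and (F3), it follows that $a_i=\psi_i+\sigma_i\omega^{b_i}$.

**Proposition 7.** *For all $i$, we have $A_i=C(a_i)$ and $B_i=C(b_i)$.*

*Proof.* The inclusions $\subseteq$ hold by the definition of a root. Call $i$ *bad* if $b_i$ is a prefix of an exponent of $\psi_i$.

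**Step 1: only finitely many indices are bad.**

For $i\ge1$, let $n_i=\omega^{a_{i+1}}$. This is an infinite monomial with $G(n_i)=\omega^{b_i}$. For $i\ge2$ we have
$$\log n_{i-1}=G^{-1}(a_i)=\varphi_i+\sigma_in_i,\qquad n_i\prec\operatorname{supp}\varphi_i.$$
Lemma 4 gives $\rho(n_i)\le\rho(n_{i-1})$.

Suppose that $i\ge2$ is bad. Then $G(n_i)\sqsubset G(m)$ for some $m\in\operatorname{supp}\varphi_i$, that is, $e^{n_i}\sqsubset e^m$. Since $n_i\prec e^m$, we may apply (3) to this pair, and we obtain $n_i\sqsubset^*m$. By Lemma 4,
$$\rho(n_i)<\rho(m)\le\rho(n_{i-1}).$$
A non-increasing sequence of ordinals drops only finitely often.

**Step 2: if no $j>i$ is bad, then $g_i^{-1}(C(b_i))\subseteq C(a_{i+1})$.**

This is trivial for $i=0$. For $i\ge1$, let $l>i$ be least with $\varphi_l\ne0$, and put
$$d_j=G(\exp_{l-j}(2\varphi_l))\qquad(i<j\le l).$$
By Lemma 5(c) and (1), we have $d_j>a_j$ and $\operatorname{ind}d_j<g(a_j)$. So Lemma 3(b) shows that $a_j\not\sqsubseteq d_j$ implies $g(a_j)\not\sqsubseteq g(d_j)$.

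Since $l$ is not bad, Lemma 2 gives $a_l\not\sqsubseteq2\psi_l=d_l$. For $i<j<l$ we have $a_j=\omega^{g(a_{j+1})}$ and $d_j=\omega^{g(d_{j+1})}$. Descending induction therefore gives $b_i\not\sqsubseteq g(d_{i+1})$.

As $g(d_{i+1})>b_i$, the number $g(d_{i+1})$ lies above the whole cone $C(b_i)$. If $g(a)\in C(b_i)$, then $a<d_{i+1}$, whence $\operatorname{ind}a<g(a_{i+1})$. Lemma 3(b) gives $a_{i+1}\sqsubseteq a$.

**Step 3: if no $j\ge i$ is bad, then $A_i=C(a_i)$.**

Let $y\in C(a_i)$. Lemma 2 gives $y-\psi_i\prec\operatorname{supp}\psi_i$. By (F3) and Lemma 1, $\sigma_i(y-\psi_i)>0$ and $\operatorname{ind}(y-\psi_i)\in C(b_i)$. By Step 2,
$$y':=g_i^{-1}(\operatorname{ind}(y-\psi_i))\in C(a_{i+1}).$$
The operation $y\mapsto y'$ is $T_i$ in our coordinates. We can repeat it at every later level, so $y\in A_i$ by Lemma 5(b).

**Step 4: no index is bad.**

By Steps 2 and 3, if no $j>i$ is bad, then $C(b_i)\subseteq g_i(A_{i+1})=B_i$. By (5), no exponent of $\psi_i$ belongs to $B_i$, so $i$ is not bad either. Thus there is no largest bad index, and by Step 1 there is none at all. Both equalities now hold for all $i$. ∎

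The case $i=0$ is Theorem A(1), with $s=a_0$.

## 6. The sign-sequence formula

We continue to assume that $\Sigma$ is nested. Put
$$\tau_i=\tau(b_i),\qquad V_i(z)=\sigma_iW_{\tau_i}(z).$$

By Proposition 7, Lemma 6 and (F0), we have $g_i(a_{i+1}{}^\frown z)=b_i{}^\frown z$.

By Proposition 7, (5) and Lemma 1, the map $\delta\mapsto\psi_i+\sigma_i\delta$ is a bijection $C(\omega^{b_i})\to C(a_i)$. By (F3) and (F0), it sends $(\omega^{b_i})^\frown z$ to $a_i{}^\frown(\sigma_iz)$. Together with (F1), this gives
$$F_i(a_{i+1}{}^\frown z)=a_i{}^\frown V_i(z).$$

Let $D_i$ be the class of first terms of sequences $(z_j)_{j\ge i}$ satisfying $z_j=V_j(z_{j+1})$ for all $j\geq i$. Then $D_i=V_i(D_{i+1})$, and for every $k$,
$$\mathbf{Ne}=s^\frown D_0=s^\frown (V_0\circ\cdots\circ V_{k-1})(D_k).\tag{6}$$

It remains to compute $D_k$ for large $k$. For $\beta>0$, the definition of $W_t$ gives
$$W_t(w^\frown[\theta]^\beta)=W_t(w)^\frown[\theta]^{f(\beta)},\qquad
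f(\beta)=\begin{cases}\omega^{t+\tau(w)+\beta}&\text{if }\theta=+,\\ \omega^{t+\tau(w)+1}\cdot\beta&\text{if }\theta=-.\end{cases}\tag{7}$$
In both cases $f$ is strictly increasing and continuous, with $f(\beta)\ge\beta$ and $f(\beta)>t+\tau(w)$. If $w\sqsubset z$, the maximal run following $w$ in $z$ is sent to the maximal run following $W_t(w)$ in $W_t(z)$.

### 6.1 Eventually positive signs

Suppose that $\sigma_i=1$ for all large $i$.

By Lemma 3(a), $g$ maps the positive left options of any $a>0$ to left options of $g(a)$. Hence, whatever the signs $\sigma_i$ are,
$$\tau(a_{i+1})\le1+\tau_i.\tag{8}$$
If $\sigma_i=1$, then (F3) maps the left options of $\omega^{b_i}$ to left options of $a_i$. So, when $i\ge1$ and $\sigma_i=1$,
$$1+\tau_{i-1}\ \ge\ \tau(a_i)\ \ge\ \omega^{\tau_i}\ \ge\ 1+\tau_i.\tag{9}$$

All terms in (9) are therefore eventually equal to one ordinal $\kappa$. For large $i$ with $\varphi_i\ne0$, both $0$ and $\psi_i$ are left options of $a_i$, so $\kappa\ge2$. Being a power of $\omega$, the ordinal $\kappa$ is then infinite. Thus, for large $i$,
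$$\tau_i=\tau(a_i)=\kappa=\omega^\kappa.$$

Fix $k$ such that $V_j=W_\kappa$ for all $j\ge k$. Let $E$ be the class of fixed points of $W_\kappa$. By (F1), $\omega^{\kappa^\frown z}=\kappa^\frown W_\kappa(z)$. Hence
$$E=\{z:\ \kappa^\frown z\text{ is a generalized }\varepsilon\text{-number}\}.$$

For $w\in E$ and a sign $\theta$, let $\beta(w,\theta)$ be the least positive fixed point of the function $f$ in (7), with $t=\kappa$. Define a stretch $K$ by $K(0)=0$, by
$$K(z^\frown\theta)=K(z)^\frown[\theta]^{\beta(K(z),\theta)},$$
and by unions at limits. Its image $E'$ satisfies $E'\subseteq E\subseteq D_k$.

Conversely, let $(z_j)_{j\ge k}$ witness $z_k\in D_k$. Let $w$ be the longest prefix of $z_k$ in the closed class $E'$. Since $W_\kappa$ fixes $w$ and reflects $\sqsubseteq$, every $z_j$ extends $w$.

Suppose $w\ne z_k$. Then each $z_j$ continues after $w$ with a maximal run of the same sign $\theta$, of some length $\beta_j>0$. We have $\beta_j=f(\beta_{j+1})\ge\beta_{j+1}$. These lengths are eventually constant, with value a fixed point of $f$. Thus $\beta_k\ge\beta(w,\theta)$, contradicting the maximality of $w$.

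Therefore $D_k=E=E'$.

### 6.2 Infinitely many negative signs

Suppose that $\sigma_j=-1$ infinitely often. Let $\kappa$ be the least $\varepsilon$-number that exceeds all but finitely many $\tau_j$. Fix $k$ with $\tau_j<\kappa$ for all $j\ge k$. We show that $D_k=\mathbf Z_\kappa$.

The class $\mathbf Z_\kappa$ is invariant under negation. It is the image of the stretch that repeats $z[\beta]$ exactly $\pi_{\beta+1}$ times. By (7) and transfinite induction, $W_t$ fixes $\mathbf Z_\kappa$ pointwise for every $t<\kappa$. Hence $\mathbf Z_\kappa\subseteq D_k$.

Conversely, let $(z_j)_{j\ge k}$ witness $z_k\in D_k$. Let $w$ be the longest prefix of $z_k$ in $\mathbf Z_\kappa$, say of length $\pi_\alpha$. Put $w_k=w$ and $w_{j+1}=\sigma_jw_j$. Then $V_j(w_{j+1})=w_j$, so $w_j\sqsubseteq z_j$ for all $j$.

Suppose $w\ne z_k$. Then $z_j$ continues after $w_j$ with a maximal run $[\theta_j]^{\beta_j}$, where $\beta_j>0$ and $\theta_j=\sigma_j\theta_{j+1}$. By (7), the $\beta_j$ are non-increasing. Let $\beta$ be their eventual value. Formula (7) has three further consequences.

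- Since $\theta_{j+1}=+$ infinitely often, $\beta\ge\omega^\beta$. So $\beta$ is an $\varepsilon$-number.
- We have $\beta>\tau_j$ for all large $j$. So $\beta\ge\kappa$.
- Both $w$ and $-w$ occur infinitely often among the $w_j$. So $\beta>\tau(w)$ and $\beta>\tau(-w)$.

The length of $w$ is at most the natural sum of $\tau(w)$ and $\tau(-w)$, which is less than $\beta$. Hence $\beta_k\ge\beta\ge\pi_{\alpha+1}$. This contradicts the maximality of $w$, and proves $D_k=\mathbf Z_\kappa$.

### 6.3 Conclusions

**Proof of Theorem A(2).** In both cases $D_k$ is the image of a stretch for large $k$. Stretches are closed under composition and under $H\mapsto(z\mapsto-H(-z))$. So each $V_i$ sends the image of a stretch to the image of a stretch. Apply (6). ∎

**Proof of Theorem B.** Apply (6) to the tail starting at $k$. Its ordinals $\tau_0,\tau_1,\tau_2,\dots$ are our
$$\tau(a_{k+1}),\ \tau_{k+1},\ \tau_{k+2},\ \dots$$
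For large $k$, these all equal $\kappa$ in the case of §6.1. In the case of §6.2 they are all less than $\kappa$, by (8). The computations above therefore apply from the first level of the tail. ∎

**Proof of Corollary C.** The sequence $\varphi_i=\sqrt{\log_i\omega}$, $\sigma_i=1$ is nested [1, Example 8.10]. By [1, Proposition 8.2], $\mathbf S$ is a cut whose bounds are the finite towers $\Phi_0\circ\cdots\circ\Phi_{i-1}(\varphi_i\pm r\varphi_i)$ with real $r>0$.

The numbers of length less than $\varepsilon_0$ form a field containing $\mathbb R$ and $\omega$, closed under $\exp$ and under $\log$ of positive elements [7, Corollary 5.5]. It contains these bounds, so $\ell(s)\le\varepsilon_0$.

By (F3), $\tau_0\le\omega^{\tau_0}\le\tau(s)\le\varepsilon_0$. By (9), the $\tau_i$ are non-increasing and eventually equal to an $\varepsilon$-number. So they all equal $\varepsilon_0$, and $\ell(s)=\varepsilon_0$.

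Thus §6.1 applies with $k=0$ and $\kappa=\varepsilon_0$. Finally, every generalized $\varepsilon$-number begins with $\varepsilon_0$ plus signs [5, Theorem 9.5]. ∎

## 7. Proof of Theorem D

If $\Sigma$ is not admissible, then $\mathbf{Ne}=\emptyset$. So assume that it is admissible.

The next lemma is Conjecture 8.15 of [1]. A hyperserial version is in [2, §6], and we do not claim it as new. Our rank gives a short proof.

**Lemma 8.** *All sufficiently late tails of $\Sigma$ are nested.*

*Proof.* Suppose that nestedness fails at $i\ge1$. Then $e^y\succcurlyeq m_i$ for some $y\in\mathbf S_{i+1}$ and $m_i\in\operatorname{supp}\varphi_i$. For $x\in\mathbf S$ we also have $x_{i+1}<\log m_i$. Convexity and Lemma 5(a) give $\log m_i\in\mathbf S_{i+1}$.

Put $u_i=m_i$ and $u_j=\mathfrak d(\log u_{j-1}-\varphi_j)$ for $j>i$. By Lemma 5(a), $\log u_{j-1}\in\mathbf S_j$. So its support contains $\operatorname{supp}\varphi_j$ and the smaller monomial $u_j$. Lemma 4 gives
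$$\rho(m)<\rho(u_{j-1})\le\rho(m_i)\qquad(j>i,\ m\in\operatorname{supp}\varphi_j).$$
Infinitely many failures would thus produce an infinite decreasing sequence of ordinals $\rho(m_i)$. ∎

**Reduction to a cut.** Fix $k\ge2$ with nested tail, and put
$$\Phi=\Phi_0\circ\cdots\circ\Phi_{k-1},\qquad X=\mathbf{Ne}_k\cap\Phi^{-1}(\mathbf S).$$
The map $x\mapsto x_k$ is a monotone bijection $\mathbf{Ne}\to X$. For surjectivity, let $y\in X$ and $x=\Phi(y)$. Then $x_k=y\in\mathbf J$, and descending induction with Lemma 5(c) gives $x_i\in\mathbf J$ for $1\le i<k$.

For $x,x'\in\mathbf{Ne}$, Lemma 6, (F1) and (F3) give
$$x\sqsubseteq x'\iff G(x_{k+1})\sqsubseteq G(x'_{k+1})\iff x_k\sqsubseteq x'_k.$$
It therefore suffices to prove the classification for $X$. If the bijection is decreasing, precompose parametrizations with negation.

By [1, Proposition 8.2], $\mathbf S$ is defined by a set of strict lower and upper bounds. The map $\Phi$ is strictly monotone, with convex image containing $\mathbf S$. Hence there are sets $L,R$ with
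$$X=\{y\in\mathbf{Ne}_k:\ L<y<R\}.$$

**The ends of the cut.** For $r\in\mathbf S_k$, let $p(r)$ be its longest prefix in $\mathbf{Ne}_k$. This exists by Theorem A.

No other element of $\mathbf{Ne}_k$ lies weakly between $p(r)$ and $r$. Indeed, suppose for example that $p(r)<u\le r$ with $u\in\mathbf{Ne}_k$. By convexity $u$ extends $p(r)$. So it extends the right successor of $p(r)$ in $\mathbf{Ne}_k$, which has the form $p(r)^\frown[+]^\beta$. Since $r$ extends $p(r)$ but not this successor, $r<u$, a contradiction.

Let $Z\subseteq X$ be a non-empty set without a maximum. The preceding paragraph gives $Z<p(r)$ for all $r\in R\cap\mathbf S_k$. Since $\mathbf{Ne}_k\cong\mathbf{No}$, there is $v\in\mathbf{Ne}_k$ above $Z$ and below all these $p(r)$. The same paragraph gives $v<r$ for these $r$. Elements of $R\setminus\mathbf S_k$ lie above $\mathbf S_k$ by convexity. So $v\in X$.

Thus a non-empty $X$ either has a maximum or has no cofinal subset. The symmetric statement holds at the lower end.

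Suppose that $X$ has at least two elements, and delete its extrema, if any. The remaining class is non-empty and convex in $\mathbf{Ne}_k$. It has no cofinal or coinitial subset; at a deleted endpoint, this holds because $\mathbf{Ne}_k$ fills every set-sized cut. By [1, Proposition 4.18(a)], such a class is a surreal substructure.

**All six cases occur.** For $i\ge2$, take $\varphi_i=\sqrt{\log_i\omega}$ and $\sigma_i=1$. Given $p<q$ in $\mathbf S_2\cap\mathbf J$, put
$$(\varphi_1,\sigma_1)=(e^q,-1),\qquad(\varphi_0,\sigma_0)=(\exp(e^q-e^p),\,1).$$
For $x_2\in\mathbf S_2\cap\mathbf J$, the conditions at levels $0$ and $1$ say exactly that $p<x_2<q$. Taking $x_2=(p+q)/2$ shows that the sequence is admissible. Moreover $X=\mathbf{Ne}_2\cap(p,q)$.

For $u\in\mathbf{Ne}_2$, put $u^\pm=\varphi_2+2^{\pm1}(u-\varphi_2)$. These lie in $\mathbf S_2\cap\mathbf J$ by Lemma 5(a), and $u$ is the only element of $\mathbf{Ne}_2$ in $[u^-,u^+]$. For $u<v$ in $\mathbf{Ne}_2$, the choices
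$$(p,q)=(u,u^+),\ (u^-,u^+),\ (u,v),\ (u^-,v),\ (u,v^+),\ (u^-,v^+)$$
give the six possibilities. ∎

## 8. Two questions of Bagayoko and van der Hoeven

### 8.1 A conjectured criterion for nestedness

For $m\in\operatorname{supp}\varphi_i$, say that $j>i$ *controls* $(i,m)$ if
$$\Phi_i\circ\cdots\circ\Phi_{j-1}(\varphi_j+\psi)-\varphi_i\prec m$$
for all $\psi\in\mathbf J$ with $\psi\prec\operatorname{supp}\varphi_j$. Conjecture 8.12 of [1] asserts that a signed sequence is nested if every pair $(i,m)$ with $i>0$ is controlled by some $j$.

**Proposition 9.** *The conjecture is false, even if pairs with $i=0$ are included. However, $\Sigma$ is nested if every finite set of pairs $(i,m)$ with $i\ge0$ is controlled by a common $j$.*

*Proof.* Take $\varphi_i=\omega$ and $\sigma_i=-1$ for all $i$. Then $i+2$ controls $(i,\omega)$, because $\exp(\omega-e^{\omega+\psi})$ is infinitesimal for $\psi\prec\omega$. But $x\in\mathbf S$ would require both $x_1-\omega\prec\omega$ and $e^{x_1}\prec\omega$. So $\mathbf S=\emptyset$.

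Now assume common control. For each pair $(i,m)$ and each $n\ge1$, the numbers $x$ for which $x_{i+1}$ is defined and $e^{x_{i+1}}<m/n$ form an open interval. Any finitely many of these intervals contain $\Phi_0\circ\cdots\circ\Phi_{j-1}(\varphi_j)$ for a common controlling $j$. So every left endpoint is below every right endpoint, and some number lies in all the intervals. That number belongs to $\mathbf S$.

Finally, let $y\in\mathbf S_{i+1}$ and let $j$ control $(i,m)$. Then $y_j$ lies between $\varphi_j-\psi$ and $\varphi_j+\psi$, where $\psi=n\,\mathfrak d(y_j-\varphi_j)\in\mathbf J$ for large $n$. Monotonicity gives $e^y\prec m$. ∎

### 8.2 Structures of fixed points

Appendix A of [1] leaves open whether the class $\mathbf{La}$ of log-atomic numbers and the class $\mathbf K$ of $\kappa$-numbers are fixed-point classes of parametrizations of surreal substructures. Both are surreal substructures contained in $\mathbf J$.

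**Proposition 10.** *A class $\mathbf F\subseteq\mathbf J$ is the fixed-point class of an embedding of $(\mathbf{No},\le,\sqsubseteq)$ into itself if and only if it is closed under $\wedge$. In particular, $\mathbf{La}$ and $\mathbf K$ are structures of fixed points. So is $\mathbf{Ne}_k$ for every nested sequence and every $k\ge1$.*

*Proof.* The number $x\wedge y$ is the only common prefix of $x$ and $y$ lying weakly between them. So embeddings preserve $\wedge$. This proves necessity, and shows that surreal substructures are closed under $\wedge$.

Conversely, let $\mathbf F$ be closed under $\wedge$, and let $P$ be the class of prefixes of its elements. For $p\in P\setminus\mathbf F$, exactly one sign $\theta(p)$ satisfies $p^\frown\theta(p)\in P$.

Elements of $\mathbf J$ have non-successor length and no two consecutive distinct signs [1, Example 5.3]. Hence $p^\frown\theta(p)$ again lies in $P\setminus\mathbf F$ and has the same value of $\theta$.

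Fix an embedding $I$ without fixed points, such as that of [1, Example 4.14]. On $P$, define
$$\Xi(p)=p\quad(p\in\mathbf F),\qquad \Xi(p)=p^\frown\theta(p)\quad(p\in P\setminus\mathbf F).$$
Write $x\notin P$ as $q^\frown z$, where $q$ is its shortest prefix outside $P$. Put $q^*=\Xi(p)^\frown\sigma$ if $q=p^\frown\sigma$ has successor length, and $q^*=q$ otherwise. Define $\Xi(x)=(q^*)^\frown I(z)$.

These definitions give $\Xi(x)^\frown\sigma\sqsubseteq\Xi(x^\frown\sigma)$ for every $x$ and every sign $\sigma$.

Let $y$ have limit length. If all its proper prefixes $x$ lie in $P$, then $\Xi(x)\sqsubseteq y\sqsubseteq\Xi(y)$ for all of them. Otherwise $\Xi(x)\sqsubseteq\Xi(y)$ for all sufficiently long proper prefixes $x$, because $I$ is an embedding.

By transfinite induction, $x^\frown\sigma\sqsubseteq y$ implies $\Xi(x)^\frown\sigma\sqsubseteq\Xi(y)$. Hence $\Xi$ is an embedding.

Its fixed points in $P$ are exactly the elements of $\mathbf F$. Let $x=q^\frown z\notin P$ be as above. If $q^*=q$, then $\Xi(x)\ne x$ because $I(z)\ne z$. Otherwise $q=p^\frown(-\theta(p))$ for some $p\in P\setminus\mathbf F$, whereas $\Xi(x)$ extends $p^\frown\theta(p)$. So again $\Xi(x)\ne x$. ∎
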